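\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\cb}{\mathrm{cb}}

\begin{document}
\title[Unbounded Cauchy Transforms]{Cauchy Transforms of Unbounded Operator-Valued Random Variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
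Nevanlinna's theorem recognizes the Cauchy transform of a probability measure from its range and its behavior at infinity. Williams proved an operator-valued version for bounded random variables, and Pascoe and Tully-Doyle showed that the obvious extension to unbounded ones is false. We characterize the Cauchy transforms of arbitrary self-adjoint random variables over an arbitrary von Neumann algebra. No analytic continuation is assumed. The conditions are two limits at infinity and a positivity condition in a maximal tensor product. The last can be omitted exactly when the algebra is injective. Over a C$^*$-algebra, with expectations valued in the bidual, it can be omitted exactly when the algebra has the weak expectation property. We also obtain a Nevanlinna representation without compact support, and recover the bounded theorem from weaker hypotheses.
\end{abstract}
\maketitle

\section{Introduction}

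A Borel probability measure $\mu$ on the real line is determined by its \textit{Cauchy transform} $G_\mu(z)=\int (z-t)^{-1}d\mu(t)$. Nevanlinna identified the functions which occur in this way.

\begin{theorem}\label{scalar}
An analytic function $g:\C^+\to\C^-$ is the Cauchy transform of a probability measure if and only if $iy\,g(iy)\to1$ as $y\uparrow\infty$.
\end{theorem}

In Voiculescu's operator-valued free probability, the scalars are replaced by an algebra $\cB$ and the integral by a conditional expectation $E$. The Cauchy transform $b\mapsto E[(b-X)^{-1}]$ becomes a non-commutative function on the matricial upper half-plane $H^+(\cB)$. The main theorem of Williams \cite{W1} settles the case of bounded $X$ (see also \cite{Je}).

\begin{theorem}\label{williams}
Let $\cB$ be a unital C$^*$-algebra and $g:H^+(\cB)\to H^-(\cB)$ an analytic non-commutative function. Suppose that $h(w)=g(w^{-1})$ extends to a uniformly analytic non-commutative function near $0$ with $h(w^*)=h(w)^*$. Suppose also that, at every matrix level, $bg(b)\to1$ in norm as $\|b^{-1}\|\to0$. Then $g$ is the Cauchy transform of a bounded $\cB$-valued random variable.
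\end{theorem}

We have made the symmetry of $h$ explicit, since it is needed to exclude $g(b)=(b+i)^{-1}$. Continuation at infinity corresponds to compact support, and our aim is to remove it.

There are several results in this direction. In the tracial setting, Williams \cite{W2} described the transforms of affiliated operators as limits of transforms of tight sequences of bounded operators. Pascoe, Passer and Tully-Doyle \cite{PPT} derived a Herglotz representation from the realization theory of Ball, Marx and Vinnikov \cite{BMV1}. They gave a criterion for it to come from a conditional expectation under a spectral hypothesis corresponding to compact support, and left open the general identification of the functions that arise from free probability. The work closest to ours is that of Pascoe and Tully-Doyle \cite{PT}. They showed that the condition $s\,g(sb)\to b^{-1}$ leads to a formula $E[(\psi(b)-X)^{-1}]$ in which $\psi$ is only completely positive. They also showed that this condition does not characterize Cauchy transforms, even for $\cB=\C^2$.

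Our main result, Theorem \ref{main}, gives necessary and sufficient conditions. Over a von Neumann algebra $\cB$, a non-commutative function $g$ with $\Im g\le0$ is the Cauchy transform of a self-adjoint operator, with respect to a normal conditional expectation, if and only if three conditions hold. The first is that $iy\,g(iyp)\to p^{-1}$ for positive invertible $p\in\cB$. The second is that $g$ is compatible with Schur complements at infinity:
$$ g\begin{pmatrix} b&tc\\ tc^*&it^2\end{pmatrix}_{11}\longrightarrow g(b+icc^*)\qquad (t\uparrow\infty). $$
The third is that $g$ keeps its sign under those similarities over the commutant $\cB'$ which keep $b$ in the upper half-plane of $\cB\otimes_{\max}\cB'$. The same theorem holds over any unital C$^*$-algebra if the expectation takes values in the bidual.

None of the conditions can be dropped in general. By Theorem \ref{injective}, the two limits suffice if and only if $\cB$ is injective, or has the weak expectation property in the C$^*$-algebraic version. They are thus the whole answer over matrix algebras, $L^\infty$ spaces and hyperfinite factors, but not over free group factors. Corollary \ref{nevanlinna} determines which non-commutative Pick functions have a Nevanlinna representation with values in a prescribed von Neumann algebra. Corollary \ref{bounded} contains Theorem \ref{williams} for every C$^*$-algebra. It also shows that the asymptotics need only be checked in positive directions, a possibility raised in Section 2.4 of \cite{W1}. As in \cite{W1} and \cite{PT}, expectations are not required to be faithful or to preserve a trace.

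Section \ref{prelim} contains definitions and two lemmas on contractions. The main theorem is proved in Section \ref{mainsec}. In Section \ref{sharp} we determine when its hypotheses are redundant, and in Section \ref{conseq} we return to bounded variables.

\section{Preliminaries}\label{prelim}

\subsection{Non-commutative Functions and Cauchy Transforms}

Throughout, $\cN\subset B(\cH)$ is a von Neumann algebra and $\cB\subset\cN$ is a C$^*$-subalgebra containing the unit. The main cases are $\cN=\cB$, $\cN=\cB^{**}$ and $\cN=B(\cH)$. Without change of notation, linear maps act entrywise on matrices and an operator $x$ stands for $x\otimes1_n$. We write $x>0$ if $x$ is positive and invertible. Put
$$M_n^+(\cB)=\{b\in M_n(\cB):\Im b>0\},\qquad H^+(\cB)=\bigsqcup_nM_n^+(\cB)=-H^-(\cB).$$
An $\cN$-valued \textit{non-commutative function} $g$ on $H^+(\cB)$ maps each $M_n^+(\cB)$ into $M_n(\cN)$, respects direct sums, and satisfies $g(SbS^{-1})=Sg(b)S^{-1}$ whenever $S\in M_n(\C)$ is invertible and both sides are defined \cite{KVV}. The derivative at $b$ in the direction $c$ is written $\delta g(b;c)$.

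\begin{definition}
A \textit{random variable over} $(\cB,\cN)$ consists of a von Neumann algebra $\cM$, a unital $*$-homomorphism $\pi:\cB\to\cM$, a normal completely positive map $E:\cM\to\cN$ with $E\circ\pi=\mathrm{id}_\cB$, and a densely defined self-adjoint operator $X$ affiliated with $\cM$. Its \textit{Cauchy transform} is
$$G_X(b)=E[(\pi(b)-X)^{-1}],\qquad b\in H^+(\cB).$$
\end{definition}

Since $\pi(\cB)$ lies in the multiplicative domain of $E$, the map $E$ is $\cB$-bimodular. For $\cN=\cB$ it is therefore a conditional expectation. If $\pi$ is normal as well, then $\cB$ is a von Neumann subalgebra of $\cM$. By a \textit{bounded $\cB$-valued random variable} we mean a self-adjoint element of a C$^*$-algebra containing $\cB$ unitally, with a conditional expectation onto $\cB$. The distributions of these variables form the set $\Sigma_0$ of \cite{W1}.

For $\Im b>0$ we put
$$\kappa(b)=(b+i)^{-1}(b-i)=1-2i(b+i)^{-1},$$
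so that $\|\kappa(b)\|<1$. Given $b\in M_n^+(\cB)$, $c\in M_n(\cB)$ and $t>0$, let
$$ b_{c,t}=\begin{pmatrix} b&tc\\ tc^*&it^2\end{pmatrix}\in M_{2n}^+(\cB).$$
The subscript $11$ denotes the upper left $n\times n$ block. If $y_t\in M_{2n}(\cB)$ is bounded and $(y_t)_{11}\to y$ in norm, with $\Im y\geq0$, then
\begin{equation}\label{schur}
(b_{c,t}+y_t)^{-1}\longrightarrow (b+y+icc^*)^{-1}\oplus0\quad\text{in norm as }t\uparrow\infty.
\end{equation}
Indeed, with $D_t=1\oplus t^{-1}$ we have $D_t(b_{c,t}+y_t)D_t\to(b+y)_{c,1}$, and the Schur complement of the limit is $b+y+icc^*$.

\subsection{Completely Positive and Decomposable Maps}

If $\Theta:\cA\to M_n(\cN)$ is completely positive, then $a\otimes\gamma\mapsto\Theta(a)\gamma$ extends to a completely positive map on $\cA\otimes_{\max}\cN'$ \cite[Theorem 3.5.3]{BO}.

For a linear map $u$ between C$^*$-algebras, $\|u\|_\dec\in[0,\infty]$ is the infimum of $\max(\|S_1\|,\|S_2\|)$ over all maps $S_1,S_2$ between the same algebras for which
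$$a\mapsto\begin{pmatrix}S_1(a)&u(a)\\u(a^*)^*&S_2(a)\end{pmatrix}$$
is completely positive. This is a norm on the span of the completely positive maps. It is submultiplicative, dominates $\|u\|_\cb$, and equals $\|u\|$ when $u$ is completely positive \cite{Ha}. Both parts of the next theorem are due to Haagerup. See \cite[Theorem 2.1]{Ha} and \cite[Chapter 23]{Pi}.

\begin{theorem}\label{haagerup}
Consider the property that $\|u\|_\dec=\|u\|_\cb$ for all $m$ and all linear maps $u:\ell_\infty^m\to\cB$.
\begin{enumerate}[(a)]
\item A von Neumann algebra $\cB\subset B(\cH)$ has this property if and only if it is injective, that is, some completely positive map $B(\cH)\to\cB$ fixes $\cB$.
\item A C$^*$-algebra $\cB$ has this property if and only if it has the weak expectation property, that is, in the universal representation some completely positive map $B(\cH)\to\cB^{**}$ fixes $\cB$.
\end{enumerate}
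\end{theorem}

The decomposable norm of $u:\ell_\infty^m\to\cB$ is unchanged if the range is enlarged to $\cB^{**}$. Indeed, $\|u\|_\dec<\lambda$ means that the system
$$\begin{pmatrix}y_j&u(e_j)\\u(e_j)^*&z_j\end{pmatrix}>0,\qquad \lambda-\sum_j y_j>0,\qquad\lambda-\sum_j z_j>0$$
has a self-adjoint solution. If there is none in $\cB$, the Hahn--Banach theorem gives a non-zero positive functional which is non-positive on the affine space of left-hand sides. Its normal extension excludes a solution in $\cB^{**}$.

\subsection{Contractions and Their Resolvents}

Let $T$ be a contraction on a Hilbert space $\cK$. Put $R_0=(1-T)/2i$, and let $Q$ be the projection onto $\ker(1-T)^\perp$. Since $T$ and $T^*$ have the same fixed vectors, $R_0=QR_0Q$, and $R_0$ is injective with dense range on $Q\cK$. For $d\in M_n^+(B(\cK))$ we have $2i(1+(d-i)R_0)=(d+i)(1-\kappa(d)T)$. We may therefore define the analytic function
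\begin{equation}\label{RT}
R_T(d)=R_0\big(1+(d-i)R_0\big)^{-1}=(1-T)\sum_{k\geq0}(\kappa(d)T)^k(d+i)^{-1}.
\end{equation}
Also $R_T(d)=(1+R_0(d-i))^{-1}R_0$, and hence
\begin{equation}\label{resid}
R_T(d)-R_T(d')=R_T(d)(d'-d)R_T(d').
\end{equation}
The unitaries with $Q=1$ are the Cayley transforms $T=(X+i)(X-i)^{-1}$ of self-adjoint operators. For these, $R_0=(i-X)^{-1}$ and $R_T(d)=(d-X)^{-1}$. In general $1-Q$ plays the role of an atom at infinity, as in \cite{ATY,PT}.

\begin{lemma}\label{limits}
For $p>0$, $\Im d>0$ and arbitrary $c$ in $M_n(B(\cK))$, we have the bounded strong limits
$$\lim_{y\uparrow\infty}iyR_T(iyp)=(QpQ)^{-1}Q,\qquad \lim_{t\uparrow\infty}R_T(d_{c,t})_{11}=R_T(d+icQc^*),$$
where the inverse is taken on the range of $Q$.
\end{lemma}

\begin{proof}
Replacing $T$ by $T\otimes 1_n$, we may assume $n=1$. On $Q\cK$ define $A=i-R_0^{-1}$, with dense domain $R_0\cK$. For $\xi=R_0\eta$,
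$$\Im\langle A\xi,\xi\rangle=\tfrac14(\|T\eta\|^2-\|\eta\|^2)\le0.$$
Moreover $(QdQ-A)R_0=Q(1+(d-i)R_0)$. It follows that
$$R_T(d)=(QdQ-A)^{-1}Q,\qquad\Im R_T(d)\le0,$$
and that $\|R_T(d)\|\le1/\epsilon$ when $\Im d\ge\epsilon$.

In particular, $iyR_T(iyp)$ is bounded in $y$. For $\xi$ in the domain of $A$,
$$iyR_T(iyp)QpQ\xi=\xi+R_T(iyp)A\xi\to\xi,$$
which proves the first limit. Eliminating the second coordinate from the equation $(Qd_{c,t}Q-A)(\xi_1,\xi_2)=(Q\eta,0)$ gives
$$R_T(d_{c,t})_{11}=R_T\big(d-t^2cR_T(it^2)c^*\big).$$
The argument on the right has imaginary part at least $\Im d$, and it tends strongly to $d+icQc^*$ by the first limit. Now apply \eqref{resid}.
\end{proof}

\begin{lemma}\label{dilation}
Let $\pi$ be a representation of $\cB$ on $\cK$, and identify $\cK$ with the zeroth summand of $\ell^2(\mathbb Z)\otimes\cK$. There is a unitary $U$ on the latter space with the following properties:
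\begin{enumerate}[(a)]
\item Every word in $U$ and $1\otimes\pi(\cB)$ compresses to the same word in $T$ and $\pi(\cB)$.
\item $U$ commutes with $1\otimes x$ whenever $x$ commutes with $T$ and $T^*$.
\item $\ker(1-U)=\ker(1-T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take Sch\"affer's dilation: $(U\xi)_j=\xi_{j+1}$ for $j\neq0,-1$, and
$$(U\xi)_0=T\xi_0+(1-TT^*)^{1/2}\xi_1,\qquad (U\xi)_{-1}=(1-T^*T)^{1/2}\xi_0-T^*\xi_1.$$
The sequences supported in $j\le0$, and those supported in $j\le-1$, form invariant subspaces for $U$ and $1\otimes\pi(\cB)$. This gives (a), and (b) is clear. A fixed vector of $U$ is constant on $j\geq1$ and on $j\le-1$. It is therefore supported at $0$, which gives (c).
\end{proof}

\section{A Classification of Unbounded Cauchy Transforms.}\label{mainsec}

\begin{theorem}\label{main}
Let $g$ be an $\cN$-valued non-commutative function on $H^+(\cB)$ with $\Im g\le0$. Then $g$ is the Cauchy transform of a random variable over $(\cB,\cN)$ if and only if the following hold, with limits in the weak operator topology.
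\begin{enumerate}[(I)]
\item For every $p>0$ in $\cB$, $\ \lim_{y\uparrow\infty}iy\,g(iyp)=p^{-1}$.
\item For all $n$, $b\in M_n^+(\cB)$ and $c\in M_n(\cB)$, $\ \lim_{t\uparrow\infty}g(b_{c,t})_{11}=g(b+icc^*)$.
\item For all $n$, $b\in M_n^+(\cB)$ and invertible $S\in M_n(\cN')$,
$$\Im(SbS^{-1})>0\text{ in }M_n(\cB\otimes_{\max}\cN')\ \Longrightarrow\ \Im(Sg(b)S^{-1})\le0\text{ on }\cH^n.$$
\end{enumerate}
When these hold and $\cN=\cB$, the embedding $\pi$ can be chosen normal if and only if every derivative $\delta g(b;\cdot)$ is weak$^*$ continuous.
\end{theorem}

The proof rests on a factorization of $g$ which is compatible with $\cN'$. We first construct it at a single point. The use of a commutant to control the range of an Arveson extension goes back to Lance \cite{La} (see \cite[Section 3.6]{BO}). Condition (III) is a non-linear counterpart of Kirchberg's description of decomposable maps through maximal tensor products, for which see \cite{Pi}.

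\begin{lemma}\label{point}
A non-commutative function $g$ satisfies (III) if and only if for each $b\in M_n^+(\cB)$ there is a completely positive map $\Theta_b:M_n(\cB)\to M_n(\cN)$ such that
\begin{equation}\label{theta}
\Theta_b(Pb-b^*P)=g(b)^*P-Pg(b),\qquad P\in M_n(\C).
\end{equation}
In particular, (III) does not depend on the representation of $\cN$.
\end{lemma}

\begin{proof}
Write $\Lambda_x(P)=(Px-x^*P)/2i$, so that $\Lambda_x(S^*S)=S^*\,\Im(SxS^{-1})\,S$. For $P\in M_n(\cN')$ we compute $\Lambda_b(P)$ in $\mathcal D=M_n(\cB)\otimes_{\max}\cN'$ and $\Lambda_{g(b)}(P)$ in $B(\cH^n)$. If $\Theta_b$ exists, then the positive map $a\otimes\gamma\mapsto\Theta_b(a)\gamma$ sends $\Lambda_b(P)$ to $-\Lambda_{g(b)}(P)$, and (III) follows.

Assume (III). Since $\|e^{itb}\|$ decays exponentially, integrating the derivative of $e^{-itb^*}Pe^{itb}$ gives Lyapunov's formula
$$P=2\int_0^\infty e^{-itb^*}\Lambda_b(P)e^{itb}\,dt.$$
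Thus $\Lambda_b$ is injective, and $\Lambda_b(P)\ge0$ implies $P\ge0$. In that case $\Lambda_b(P+\epsilon)>0$ for every $\epsilon>0$. Applying (III) to $S=(P+\epsilon)^{1/2}$ and letting $\epsilon\downarrow0$, we obtain $-\Lambda_{g(b)}(P)\ge0$.

Let $y=\Im b$. We have shown that
$$\theta\big(y^{-1/2}\Lambda_b(P)y^{-1/2}\big)=-\Lambda_{g(b)}(P),\qquad P\in M_n(\cN'),$$
defines a positive map on a self-adjoint subspace of $\mathcal D$. The same argument for $b\oplus\dots\oplus b$ shows that $\theta$ is completely positive. Taking $P=\gamma\otimes1_n$, we see that its domain contains $1\otimes\cN'$ and that $\theta(1\otimes\gamma)=\gamma\theta(1)=\theta(1)\gamma$.

By the theorems of Arveson and Stinespring, $\theta$ extends to $\mathcal D$ in the form $W^*\sigma(\cdot)W$, with $\sigma$ a unital representation. For $\gamma\in\cN'$, the operator $Z=\sigma(1\otimes\gamma)W-W\gamma$ satisfies
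$$Z^*Z=\theta(1\otimes\gamma^*\gamma)-\theta(1\otimes\gamma^*)\gamma-\gamma^*\theta(1\otimes\gamma)+\gamma^*\theta(1)\gamma=0.$$
Hence $\theta(a\otimes1)$ commutes with $\cN'$, and so belongs to $M_n(\cN)$, for all $a\in M_n(\cB)$. Put $\Theta_b(a)=\theta(y^{-1/2}ay^{-1/2}\otimes1)$.
\end{proof}

Given a representation $\rho$ of $\cN'$ on $\cK$, call an operator $x:\cH\to\cK$ \textit{covariant} if $\rho(\gamma)x=x\gamma$ for all $\gamma\in\cN'$. For $\cN=B(\cH)$, the next result is a half-plane form of the Agler decomposition of \cite{BMV1}. The encoding of kernels on finite sets by completely positive maps, followed by compactness, is as in \cite{BMV2}.

\begin{proposition}\label{model}
Suppose that $g$ satisfies (III). There are commuting unital representations $\pi$ of $\cB$ and $\rho$ of $\cN'$ on a Hilbert space $\cK$, and for each $b\in M_n^+(\cB)$ an $n\times n$ matrix $v(b)$ of covariant operators, such that
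\begin{equation}\label{modeleq}
v(b)^*\pi(Pb'-b^*P)v(b')=g(b)^*P-Pg(b')
\end{equation}
for all $b\in M_n^+(\cB)$, $b'\in M_m^+(\cB)$ and $P\in M_{n\times m}(\C)$.
\end{proposition}

\begin{proof}
Let $I$ be the set of triples $(b,j,k)$ with $b\in M_n^+(\cB)$ for some $n$ and $1\le j,k\le n$. For a finite set $F\subset H^+(\cB)$, let $\Theta^F$ be the map of Lemma \ref{point} at $\bigoplus_{b\in F}b$. Index the rows and columns of this matrix by the pairs $(b,j)$. For $\alpha=(b,j,k)$ and $\beta=(b',j',k')$ with $b,b'\in F$, define $\Gamma^F_{\alpha\beta}:\cB\to\cN$ by
$$\Gamma^F_{\alpha\beta}(a)=\Theta^F\big(a\otimes e_{(b,j),(b',j')}\big)_{(b,k),(b',k')}.$$
Complete positivity gives
\begin{equation}\label{pd}
\sum_{r,s}\big\langle\Gamma^F_{\alpha_r\alpha_s}(a_r^*a_s)\xi_s,\xi_r\big\rangle\ge0\qquad(a_r\in\cB,\ \xi_r\in\cH).
\end{equation}
Placing $P$ in the $(b,b')$ block in \eqref{theta} gives
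\begin{equation}\label{entries}
\sum_{j,j'}\Gamma^F_{(b,j,k),(b',j',k')}\big((Pb'-b^*P)_{jj'}\big)=\big(g(b)^*P-Pg(b')\big)_{kk'}.
\end{equation}
If $\Im b\ge\epsilon$, then $e_{jj}\le\epsilon^{-1}\Im b$. The case $b'=b$, $P=1$ therefore yields $\|\Gamma^F_{\alpha\alpha}(1)\|\le\epsilon^{-1}\|g(b)\|$. By \eqref{pd} and the Cauchy--Schwarz inequality, each $\Gamma^F_{\alpha\beta}(a)$ is bounded independently of $F$. Let $\Gamma_{\alpha\beta}(a)\in\cN$ be its weak$^*$ limit along a fixed ultrafilter refining the order filter on the sets $F$. Then $\Gamma$ satisfies \eqref{pd} and \eqref{entries}.

Let $\cK$ be the Hausdorff completion of the algebraic tensor product $\C[I]\otimes\cB\otimes\cH$ for the form
$$\langle\beta\otimes a'\otimes\xi',\ \alpha\otimes a\otimes\xi\rangle=\langle\Gamma_{\alpha\beta}(a^*a')\xi',\xi\rangle.$$
Let $\cB$ act by left multiplication on the second factor and $\cN'$ act on the third. The unitaries of both algebras preserve the form, those of $\cN'$ because $\Gamma$ is $\cN$-valued. We obtain commuting representations $\pi$ and $\rho$. The operators $v(b)_{jk}\xi=(b,j,k)\otimes1\otimes\xi$ are bounded and covariant, and \eqref{entries} becomes \eqref{modeleq}.
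\end{proof}

We shall use Agler's lurking isometry argument \cite{Ag} in the following form. If two families of covariant operators satisfy $x_\alpha^*x_\beta=y_\alpha^*y_\beta$, then there is a contraction $T$ commuting with $\rho(\cN')$ such that $Tx_\alpha=y_\alpha$. It is defined isometrically on the closed span of the ranges of the $x_\alpha$, which reduces $\rho$, and is zero on the orthogonal complement.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $g=G_X$. Conditions (I) and (II) follow from the normality of $E$ and Lemma \ref{limits} with $Q=1$. Let $R=(\pi(b)-X)^{-1}$. A scalar matrix $P$ commutes with $X\otimes1_n$, so
$$R^*\pi(Pb-b^*P)R=R^*P-PR.$$
Thus $\Theta_b=E[R^*\pi(\cdot)R]$ satisfies \eqref{theta}, and (III) holds. If $\pi$ is normal, then $\delta g(b;\cdot)=-E[R\pi(\cdot)R]$ is weak$^*$ continuous.

Conversely, assume (I)--(III) and take $\cK,\pi,\rho,v$ from Proposition \ref{model}.

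\smallskip
\textit{Step 1. There is a covariant isometry $V$ with $V^*v(b)=g(b)$ for all $b$.}
At $b=b'=iy$ and $P=1$, equation \eqref{modeleq} reads
$$y^2v(iy)^*v(iy)=\Re(iy\,g(iy)).$$
By (I) and uniform boundedness, the sequence $ik\,v(ik)$, $k\in\mathbb N$, is bounded. Let $V$ be a weak operator cluster point. It is covariant. For a scalar row $P$, \eqref{modeleq} gives
$$v(ik)^*\pi(Pb)v(b)-(ik\,v(ik))^*Pv(b)=g(ik)^*P-Pg(b).$$
The first term on each side tends to $0$, so $V^*v(b)=g(b)$. Consequently $V^*V=\lim ik\,g(ik)=1$.

\smallskip
\textit{Step 2. There is a contraction $T$ commuting with $\rho(\cN')$ such that}
\begin{equation}\label{real}
g(b)=V^*R_T(\pi(b))V.
\end{equation}
Put $x(b)=\pi(b)v(b)-V$. By Step 1, equation \eqref{modeleq} says that
$$v(b)^*Px(b')=x(b)^*Pv(b').$$
Letting $P$ run through the matrix units, we find $v_\alpha^*x_\beta=x_\alpha^*v_\beta$ for all entries $v_\alpha=v(b)_{jk}$, $x_\alpha=x(b)_{jk}$. The families $x_\alpha-iv_\alpha$ and $x_\alpha+iv_\alpha$ therefore have the same Gram matrix. Hence there is a contraction $T$, commuting with $\rho(\cN')$, with $T(x_\alpha-iv_\alpha)=x_\alpha+iv_\alpha$. For $R_0=(1-T)/2i$ this means $R_0(iv(b)-x(b))=v(b)$, that is,
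$$\big(1+R_0(\pi(b)-i)\big)v(b)=R_0V.$$
Thus $v(b)=R_T(\pi(b))V$, which proves \eqref{real}.

\smallskip
\textit{Step 3. Passage to a minimal realization.}
Let $\cA$ be the algebra, in general not self-adjoint, generated by $\pi(\cB)$ and $T$. First restrict $\pi,\rho,T$ to the closed span of $\cA V\cH$. In the resulting system, compress to the closed span of $\cA^*V\cH$. Both subspaces contain $V\cH$ and reduce $\pi$ and $\rho$. The first is invariant for $T$ and the second for $T^*$. Both operations are therefore multiplicative on $\cA$, and by \eqref{RT} they preserve \eqref{real}. They also preserve the covariance of $V$ and the commutation of $T$ with $\rho$.

The projection $e$ onto the second subspace satisfies $ea=eae$ for $a\in\cA$, so $V\cH$ remains cyclic for $\cA$ after the compression. Keeping the notation, we may thus assume that $V\cH$ is cyclic for both $\cA$ and $\cA^*$. From now on, $R_0$ and $Q$ refer to this new $T$.

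\smallskip
\textit{Step 4. We have $QV=V$ and $\pi(a)V=Va$ for $a\in\cB$.}
By (I) and Lemma \ref{limits},
$$V^*(Q\pi(p)Q)^{-1}QV=p^{-1}\qquad(p>0).$$
Taking $p=1$ gives $QV=V$. Differentiating at $p=1$ gives $V^*\pi(a)V=a$ for self-adjoint $a$, and hence for all $a$. Expanding $(\pi(a)V-Va)^*(\pi(a)V-Va)$ now gives $0$.

\smallskip
\textit{Step 5. We have $Q=1$.}
Let $\mathcal R$ be the set of all entries of the matrices $R_T(\pi(b))$, $b\in H^+(\cB)$. By taking direct sums, any two elements of $\mathcal R$ are entries of one such matrix. If $J=\sum_{j=1}^ka_j\otimes e_{j,j+1}$ with $\|a_j\|<1$, then the upper right entry of $R_T(\pi(i-J))$ is
$$R_0\pi(a_1)R_0\cdots\pi(a_k)R_0.$$
By Steps 3 and 4, each of the families
\begin{equation}\label{total}
\{V\xi,\ \pi(a)rV\xi\},\qquad\{V\xi,\ \pi(a)r^*V\xi\}\qquad(a\in\cB,\ r\in\mathcal R,\ \xi\in\cH)
\end{equation}
therefore spans a dense subspace of $\cK$.

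Lemma \ref{limits} gives
\begin{equation}\label{hidden}
\lim_{t\uparrow\infty}g(b_{c,t})_{11}=V^*R_T\big(\pi(b)+i\pi(c)Q\pi(c)^*\big)V.
\end{equation}
We have not yet used (II). It says that the right side is unchanged when $Q$ is replaced by $1$. Replace $c$ by $\sqrt s\,c$ and differentiate at $s=0$, using \eqref{resid}. The result is
$$V^*R_T(\pi(b))\,\pi(c)(1-Q)\pi(c)^*\,R_T(\pi(b))V=0.$$
By polarization, $c^*$ may be replaced here by an arbitrary $c'\in M_n(\cB)$. Choosing $c$ and $c'$ with a single non-zero entry, we get
$$V^*r\pi(a)(1-Q)\pi(a')r'V=0\qquad(r,r'\in\mathcal R,\ a,a'\in\cB).$$
Together with $(1-Q)V=0$, this shows that all matrix coefficients of $1-Q$ between the two families \eqref{total} vanish. Hence $Q=1$.

\smallskip
\textit{Step 6. The random variable.}
Let $U$ be given by Lemma \ref{dilation}, and let $\cM$ be the commutant of $1\otimes\rho(\cN')$ on $\ell^2(\mathbb Z)\otimes\cK$. It contains $U$ and $1\otimes\pi(\cB)$. By Step 5, $\ker(1-U)=0$. Thus $U$ is the Cayley transform of a self-adjoint operator $X$ affiliated with $\cM$.

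Since $V$ is covariant, $E(m)=V^*mV$ commutes with $\cN'$ for every $m\in\cM$. So $E$ is a normal completely positive map into $\cN$, and $E(1\otimes\pi(a))=a$ by Step 4. By \eqref{RT} and Lemma \ref{dilation}(a),
$$E\big[(1\otimes\pi(b)-X)^{-1}\big]=V^*R_U(1\otimes\pi(b))V=V^*R_T(\pi(b))V=g(b).$$

Finally, suppose that $\cN=\cB$ and that the derivatives of $g$ are weak$^*$ continuous. By \eqref{resid} and \eqref{real}, so are the maps $a\mapsto V^*r\pi(a)r'V$ for $r,r'\in\mathcal R$. With Step 4, this shows that the matrix coefficients of $\pi$ between the families \eqref{total} are normal functionals. The normal functionals form a norm closed subspace, so $\pi$, and with it $1\otimes\pi$, is normal.
\end{proof}

Without the two limits, condition (III) describes exactly the functions with a Nevanlinna representation over $\cN$. The case $\cN=B(\cH)$ is due to Pascoe, Passer and Tully-Doyle \cite{PPT}.

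\begin{corollary}\label{nevanlinna}
Let $f$ be an $\cN$-valued non-commutative function on $H^+(\cB)$ with $\Im f\ge0$. Then $-f$ satisfies (III) if and only if
$$f(b)=\alpha+i\sigma\big[(1+Uz)(1-Uz)^{-1}\big],\qquad z=\pi(\kappa(b)),$$
where $\alpha=\alpha^*\in\cN$, $\pi$ is a unital $*$-homomorphism of $\cB$ into a C$^*$-algebra $\cM$, $U\in\cM$ is unitary and $\sigma:\cM\to\cN$ is completely positive.
\end{corollary}

\begin{proof}
We suppress $\pi$, and mark objects attached to $b'$ with a prime. For scalar $P$,
\begin{equation}\label{cayley}
(b+i)^*(P-z^*Pz')(b'+i)=-2i(Pb'-b^*P).
\end{equation}
Given the representation, put $w=(1-Uz)^{-1}$. Then
$$Pf(b)-f(b)^*P=2i\sigma[Pw+w^*P-P]=2i\sigma[w^*(P-z^*Pz)w].$$
By \eqref{cayley}, the map $\Theta_b=4\sigma[y^*(\cdot)y]$ with $y=(b+i)^{-1}w$ satisfies \eqref{theta} for $-f$.

Conversely, apply Proposition \ref{model} to $-f$. Put $w=w(b)=(b+i)v(b)/2$ and $W=w(i)$. By \eqref{cayley},
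$$w^*(P-z^*Pz')w'=(Pf(b')-f(b)^*P)/2i.$$
Since $\kappa(i)=0$, a special case is $W^*w=(f(b)-f(i)^*)/2i$. The two identities together give
$$(w-W)^*P(w'-W)=(zw)^*P(z'w').$$
So there is a contraction $T$ commuting with $\rho(\cN')$ such that $Tzw=w-W$. Hence $w=(1-Tz)^{-1}W$ and
$$f(b)=\Re f(i)+iW^*(1+Tz)(1-Tz)^{-1}W.$$
Dilate $T$ by Lemma \ref{dilation}, and let $\sigma=W^*(\cdot)W$ on the commutant of $1\otimes\rho(\cN')$.
\end{proof}

\section{A Classification of the Algebras Where the Limits Suffice.}\label{sharp}

\begin{theorem}\label{injective}
Consider the statement that every $\cB$-valued non-commutative function on $H^+(\cB)$ satisfying $\Im g\le0$, (I) and (II) is the Cauchy transform of a random variable over $(\cB,\cN)$.
\begin{enumerate}[(a)]
\item For a von Neumann algebra $\cB$ and $\cN=\cB$, it is true if and only if $\cB$ is injective.
\item For a unital C$^*$-algebra $\cB$ and $\cN=\cB^{**}$, it is true if and only if $\cB$ has the weak expectation property.
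\end{enumerate}
\end{theorem}

\begin{proof}
Regarded as a $B(\cH)$-valued function, $g$ satisfies (III), since $S$ is then scalar and $Sg(b)S^{-1}=g(SbS^{-1})$. Lemma \ref{point} provides maps $\Theta_b$ into $M_n(B(\cH))$. If some completely positive map $B(\cH)\to\cN$ fixes $\cB$, then composing with it preserves \eqref{theta}. Thus (III) holds for $\cN$, and Theorem \ref{main} gives sufficiency in both cases.

For necessity, we first claim that every Cauchy transform satisfies
\begin{equation}\label{decbound}
\|\delta G_X(i;\cdot):\cB\to\cN\|_\dec\le\|\Im G_X(i)\|.
\end{equation}
Let $R=(i-X)^{-1}$, so that $\delta G_X(i;a)=-E[R\pi(a)R]$. The map
$$a\mapsto E\begin{pmatrix}R\pi(a)R^*&R\pi(a)R\\R^*\pi(a)R^*&R^*\pi(a)R\end{pmatrix}$$
is completely positive, and $RR^*=R^*R=-\Im R$. This proves the claim.

Now suppose that $\cB$ lacks the relevant property. By Theorem \ref{haagerup} and the observation following it, there is a map $u:\ell_\infty^m\to\cB$ with
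$$\|u\|_\cb<1<\|u:\ell_\infty^m\to\cN\|_\dec.$$
As $\cB$ is infinite dimensional, it contains mutually orthogonal positive elements $a_1,\dots,a_m$ of norm one. Choose states $\omega_j$ with $\omega_j(a_j)=1$. Since $\sum a_k\le1$, we have $\omega_j(a_k)=0$ for $k\neq j$. Define
$$\Phi(a)=u(\omega_1(a),\dots,\omega_m(a)),\qquad \iota(\lambda_1,\dots,\lambda_m)=\sum_j\lambda_ja_j.$$
Then $\|\Phi\|_\cb<1$, the map $\iota$ is a completely positive contraction, and $\Phi\iota=u$. For $\tau>0$ put
\begin{equation}\label{gtau}
f(b)=i\big(1+\Phi(\kappa(b))\big)\big(1-\Phi(\kappa(b))\big)^{-1},\qquad g_\tau(b)=(b+\tau f(b))^{-1}.
\end{equation}
The non-commutative function $f$ is uniformly bounded and $\Im f\geq0$. Hence $g_\tau$ maps $H^+(\cB)$ into $H^-(\cB)$, and $s\,g_\tau(sb)\to b^{-1}$ in norm as $s\uparrow\infty$. This gives (I). By \eqref{schur} with $y_t=i$,
$$\kappa(b_{c,t})\to\kappa(b+icc^*)\oplus1,$$
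so $f(b_{c,t})_{11}\to f(b+icc^*)$. Applying \eqref{schur} with $y_t=\tau f(b_{c,t})$ gives (II), again in norm.

From $\kappa(i)=0$ and $\delta\kappa(i;a)=a/2i$ we compute
$$g_\tau(i)=\frac{-i}{1+\tau},\qquad\delta g_\tau(i;a)=\frac{a+\tau\Phi(a)}{(1+\tau)^2}.$$
If $g_\tau$ is a Cauchy transform, then \eqref{decbound} gives $\|\mathrm{id}+\tau\Phi\|_\dec\le1+\tau$ as a map into $\cN$. Therefore
$$\tau\|u\|_\dec\le\|(\mathrm{id}+\tau\Phi)\iota\|_\dec+\|\iota\|_\dec\le\tau+2.$$
This is false for large $\tau$.
\end{proof}

\begin{remark}
The proof of \eqref{decbound} uses only that $E$ is completely positive and that $\pi$ is unital and completely positive. Over a non-injective von Neumann algebra, therefore, $g_\tau$ is for large $\tau$ not even of the form $E[(\psi(b)-X)^{-1}]$ with $\psi$ unital completely positive and $E$ completely positive into $\cB$. The main theorems of \cite{PPT} and \cite{PT} are phrased with maps into the algebra where the function takes its values. For such algebras they must be read with maps into $B(\cH)$, which is what the constructions there provide.
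\end{remark}

\begin{remark}
The bidual in Theorem \ref{injective}(b) is unavoidable, even for $\cB=C[0,1]$. Smith \cite{Sm} found a completely bounded map $\Phi:\cB\to\cB$ outside the span of the completely positive maps $\cB\to\cB$. Scale it so that $\|\Phi\|_\cb<1$. The function $g_1$ of \eqref{gtau} is then a Cauchy transform over $(\cB,\cB^{**})$. However, in no realization can $E$ map the C$^*$-algebra generated by $\pi(\cB)$ and $(i-X)^{-1}$ into $\cB$. Otherwise the proof of \eqref{decbound} would make $\mathrm{id}+\Phi$ decomposable into $\cB$.
\end{remark}

In contrast with (III), both limits are needed over every $\cB\neq\C$. Fix a state $\omega$ and an element $c\in\cB$ with $\omega(c)=0$ and $\omega(cc^*)=1$.

\begin{example}
The function $g(b)=\omega(b^{-1})$ satisfies (II) by \eqref{schur}. It satisfies (III), with $\Theta_b(a)=\omega((b^{-1})^*ab^{-1})$, and $iy\,g(iy)=1$. But (I) fails for non-scalar $p$. The insufficiency of a single direction was observed by Anshelevich and Belinschi, as reported in \cite{W1}.
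\end{example}

\begin{example}
The function $g(b)=(b-\omega(b)^{-1})^{-1}$ is a variant of the example in \cite{PT}. It satisfies (I). It also satisfies (III), with
$$\Theta_b(a)=g(b)^*\big[a+(\omega(b)^{-1})^*\omega(a)\omega(b)^{-1}\big]g(b).$$
At $b=i$, the limit in (II) is $(2i+icc^*)^{-1}$ by \eqref{schur}, whereas $g(i+icc^*)=(\tfrac32i+icc^*)^{-1}$. Thus (II) fails.
\end{example}

\section{Consequences for Bounded Distributions.}\label{conseq}

For bounded variables, neither (III) nor a larger range algebra is needed, and the support can be read off from boundary values on complex lines. The use of tridiagonal matrices below is adapted from \cite{W1}.

\begin{corollary}\label{bounded}
Let $\cB\subset B(\cH)$ be any unital C$^*$-algebra, and let $g$ be a $\cB$-valued non-commutative function on $H^+(\cB)$ with $\Im g\le0$. Then $g$ is the Cauchy transform of a bounded $\cB$-valued random variable if and only if (I) and (II) hold and there is an $L>0$ such that
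\begin{equation}\label{support}
\lim_{y\downarrow0}\Im g((x+iy)p)=0
\end{equation}
in the weak operator topology for all real $x$ with $|x|>L$, all $n$ and all $p\geq1$ in $M_n(\cB)$.
\end{corollary}

\begin{proof}
For necessity, extend the expectation normally to the bidual of the ambient C$^*$-algebra, apply Theorem \ref{main}, and take $L>\|X\|$.

For sufficiency, take $\cN=B(\cH)$, so that (III) is automatic. The proof of Theorem \ref{main} gives $g(b)=V^*(\pi(b)-X)^{-1}V$, with $X$ self-adjoint and $V$ an isometry satisfying $\pi(a)V=Va$. We suppress $\pi$.

Let $q\in M_n(\cB)$ with $\frac14\le q\le1$. The operator $X_q=q^{1/2}Xq^{1/2}$ is self-adjoint, and
$$g(zq^{-1})=q^{1/2}V^*(z-X_q)^{-1}Vq^{1/2}.$$
Let $\nu$ be the spectral measure of $X_q$ at a vector in the range of $V$. By \eqref{support}, $\nu([x-y,x+y])=o(y)$ at every $x$ with $|x|>L$. So $\nu$ is supported in $[-L,L]$. It follows that
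$$(Xq)^kV=q^{-1/2}X_q^kVq^{1/2}$$
is everywhere defined and has norm at most $2L^k$.

Take $n=k+1$ and $q=\frac12+\frac18(J+J^*)$, where $J=\sum_{j=1}^ka_j\otimes e_{j,j+1}$ and $\|a_j\|\le1$. Apply $(Xq)^jV$ to $(0,\dots,0,\xi)$. By induction on $j\le k$, the first $k-j$ coordinates of the result vanish, and the next one is $8^{-j}Xa_{k+1-j}\cdots Xa_kV\xi$. In particular, this vector is defined, and
$$\|Xa_1\cdots Xa_kV\|\le2(8L)^k.$$
Every vector $\eta=a_0Xa_1\cdots Xa_kV\xi$ thus satisfies $\|X^m\eta\|=O((8L)^m)$, and so lies in the spectral subspace of $X$ for $[-8L,8L]$. The closed span of these vectors contains $V\cH$ and reduces both $\cB$ and $X$. Restricting to it, we may assume that $X$ is bounded.

It remains to show that $V^*(\cdot)V$ maps $C^*(\cB,X)$ into $\cB$. The series $\sum_kV^*w(Xw)^kV$ is analytic on a ball about $0$ in $M_n(\cB)$, and equals $g(w^{-1})$ when $\Im w<0$. Its image in $M_n(B(\cH))/M_n(\cB)$ vanishes on an open set, and hence on the whole ball. At a small multiple of $J$, the upper right entry of the series is a multiple of $V^*a_1Xa_2\cdots Xa_kV$. This moment therefore lies in $\cB$, as required.
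\end{proof}

\begin{corollary}
Theorem \ref{williams} holds with its asymptotic hypothesis replaced by (I).
\end{corollary}

\begin{proof}
Since $g(zp)=h(p^{-1}/z)$, the symmetry of $h$ gives \eqref{support}. If $\Im b$ is large, then $(b+icc^*)^{-1}\oplus0$ lies in the ball to which $h$ extends. As $h$ is continuous there and respects direct sums, \eqref{schur} gives (II) for such $b$.

Formula \eqref{hidden}, with $\cN=B(\cH)$, was obtained without (II). It shows that the limit in (II) exists for every $b$ and is analytic in $b$. By the identity theorem, (II) holds on all of $M_n^+(\cB)$. Now apply Corollary \ref{bounded}.
\end{proof}

\end{document}
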